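# Gagliardo–Nirenberg extremals on manifolds with small holes, by the parallelogram law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Sarkar proved that, on a closed manifold with a hole of small capacity, the Dirichlet Gagliardo–Nirenberg quotient has a unique nonnegative normalized maximizer. They also proved that this maximizer is quantitatively stable and close to the first eigenfunction. We give a short, elementary proof of their full theorem. One inequality, obtained from the parallelogram law, gives existence, uniqueness and stability together. One identity then gives the three higher-order error estimates. The proof needs no regularity of the hole and no connectedness of its complement, and it gives a global stability inequality.

## 1. Introduction

Let $N$ be a smooth closed connected Riemannian manifold of dimension $n\ge2$ and volume $V$. Fix $2<q<2^*$, where $2^*=2n/(n-2)$ for $n\ge3$ and $2^*=\infty$ for $n=2$. Put
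$$\beta=\frac{n(q-2)}2,\qquad \alpha=q-\beta>0 .$$

Let $\Omega\subset N$ be a nonempty open set with first Dirichlet eigenvalue $\lambda>0$, and let $\varphi\ge0$ be a first eigenfunction with $\|\varphi\|_2=1$. All functions are real, and elements of $H=H^1_0(\Omega)$ are extended by zero to $N$. Define
$$W(f)=\frac{\|f\|_q^q}{\|f\|_2^\alpha\,\|\nabla f\|_2^\beta},\qquad 
C=\sup_{f\in H\setminus\{0\}}W(f),\qquad \delta(f)=1-\frac{W(f)}{C}.$$
The corresponding supremum $C_*$ on $\mathbb R^n$ is finite by the classical Gagliardo–Nirenberg inequality [6]. The mean-zero capacity of the hole is
$$\operatorname{cap}=\inf\Big\{\int_N|\nabla v|^2:\ 1-v\in H,\ \int_Nv=0\Big\}.$$
If $\Omega=N\setminus\overline D$ with $D$ smooth and open, the condition $1-v\in H$ says exactly that $v\in H^1(N)$ and $v=1$ a.e. on $D$.

**Theorem.** *There are $\lambda_0>0$ and $K<\infty$ such that the following holds whenever $0<\lambda<\lambda_0$. These constants, and all implied constants, depend only on $N$ and $q$.*

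**(i)** *One has $C>C_*$, and $W$ has a unique nonnegative maximizer $u\in H$ with $\|u\|_2=1$.*

**(ii)** *Every $f\in H$ with $\|f\|_2=1$ and $\int_N f\ge0$ satisfies*
$$\|f-u\|_{H^1(N)}^2\le K\,\|\nabla f\|_2^2\,\delta(f).$$
*If moreover $\delta(f)\le\frac12$, then $\|f-u\|_{H^1(N)}^2\le K\lambda\,\delta(f)$.*

**(iii)** *One has*
$$C=V^{1-q/2}\lambda^{-\beta/2}\bigl(1+O(\lambda)\bigr),\qquad \|u-V^{-1/2}\|_{H^1(N)}=O(\lambda^{1/2}),$$
$$\|u-\varphi\|_{H^1(N)}=O(\lambda^{3/2}),\qquad \frac{C}{W(\varphi)}=1+O(\lambda^2),\qquad \|\nabla u\|_2^2=\lambda+O(\lambda^3).$$

**(iv)** *Along any family of such sets, $\lambda\to0$ if and only if $\operatorname{cap}\to0$, and*
$$C=V^{1-\alpha/2}\operatorname{cap}^{-\beta/2}\bigl(1+O(\operatorname{cap})\bigr).$$

### Previous results

Christianson, Marzuola, Metcalfe and Taylor [1, §4.3] showed that the supremum is not attained on bounded Euclidean domains. They observed that removing a small ball from a closed manifold can give $C>C_*$, and they asked about attainment on compact manifolds with boundary; see also [4]. The relation $\lambda\sim\operatorname{cap}/V$ is due to Courtois [2].

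The theorem above contains the main theorem of Mukherjee and Sarkar [5, §1.1]. They assume that $\Omega$ is smooth and connected, and their stability estimate is the second inequality in (ii), for $f\ge0$ with $\delta(f)$ sufficiently small.

To my knowledge theirs is the only previous proof. It obtains existence from an almost-sharp inequality, proved in normal and Fermi coordinates, and from weak compactness above the Euclidean threshold. It then bounds the second Dirichlet eigenvalue and parametrizes the $L^2$ sphere over $\varphi^\perp$. In this chart it confines near-maximizers to a small neighborhood, proves that $\log W$ is uniformly concave there, and estimates the first variation at $\varphi$.

### What is new

The main contribution is a simpler proof. With $p=2q/\beta$, consider
$$G(f)=\|\nabla f\|_2^2-C^{-2/\beta}\|f\|_q^p .$$
This functional is nonnegative on the whole $L^2$ unit *ball* of $H$. In particular it is nonnegative at the midpoint of two normalized functions, with no renormalization. The parallelogram law then gives
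$$\|f-g\|_{H^1}^2\le K\bigl(G(f)+G(g)\bigr)$$
for normalized $f,g$ of nonnegative mean, provided one of them is nearly constant.

This inequality shows that maximizing sequences are Cauchy. It also gives uniqueness and stability, and it controls $u-\varphi$. The almost-sharp inequality, the boundary coordinates, the compactness argument, the second eigenvalue and the chart on the sphere all become unnecessary. The analytic inputs are the Poincaré inequality on $N$ and the Gagliardo–Nirenberg inequality with an arbitrary constant. General open sets and the global estimate in (ii) are covered by the same argument.

The midpoint argument is modeled on the classical proof of the Hilbert projection theorem. Replacing a quotient by a difference is a standard device in fractional programming [3]. From [5] I keep the observation that near-maximizers have energy $O(\lambda)$, so that the nonlinear term is a small perturbation, and the short capacity comparison in Step 5. No result of [5] is assumed.

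## 2. Preliminaries

**Normalization.** Replace the volume measure by the probability measure $V^{-1}d\mathrm{vol}$, and replace $f$ by $V^{1/2}f$. This preserves $L^2$ norms, $H^1$ norms, $\lambda$ and $\delta$. It sends the constant $V^{-1/2}$ to $1$ and multiplies $W$ and $C$ by $V^{q/2-1}$. The capacity for the new measure is $\operatorname{cap}/V$. Since $1-q/2+\beta/2=1-\alpha/2$, it suffices to prove the formulas with $V=1$. The claim $C>C_*$ follows from the first formula in (iii) once $\lambda_0$ is small.

Below, $K$ denotes a positive constant that depends only on $N$ and $q$ and may change at each occurrence. We decrease $\lambda_0$ finitely many times. Write
$$s=\frac2\beta,\qquad p=sq>2,\qquad \bar f=\int_Nf,$$
$$E(f)=\|\nabla f\|_2^2,\qquad P(f)=\|f\|_q^p,\qquad \|f\|^2=\|f\|_2^2+E(f).$$

**Standard inequalities.** For $f\in H^1(N)$,
$$\|f-\bar f\|_2^2\le KE(f),\qquad P(f)\le K\|f\|_2^{p-2}\|f\|^2. \tag{1}$$
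The first is the Poincaré inequality. For the second, take a fixed finite partition of unity $(\chi_i)$ subordinate to charts of $N$. The Euclidean inequality gives $\|\chi_if\|_q\le K\|f\|_2^{\alpha/q}\|f\|^{\beta/q}$. Sum over $i$ and raise to the power $p$. In particular, $\|f\|_q\le K\|f\|$.

The functional $I(w)=\int|w|^q$ is $C^2$ on $L^q$, with
$$I'(w)h=q\int|w|^{q-2}wh,\qquad I''(w)[h,k]=q(q-1)\int|w|^{q-2}hk .$$
Since $P=I^s$, the chain rule and Hölder's inequality give
$$P'(1)h=p\,\bar h,\qquad |P''(w)[h,k]|\le K\|w\|_q^{p-2}\|h\|_q\|k\|_q\quad(w\ne0). \tag{2}$$

We need one lemma, which does not involve $\Omega$. It concerns chords of the hemisphere
$$S=\{f\in H^1(N):\ \|f\|_2=1,\ \bar f\ge0\}.$$

**Lemma.** *Let $f,g\in S$ with $\|g-1\|\le\frac12$. Put $h=f-g$ and $m=\frac12(f+g)$. Then:*

**(a)** $\|h\|^2\le KE(h)$.

**(b)** $P(f)+P(g)-2P(m)\le K\|h\|^2$.

**(c)** *If $\|f-1\|$ and $\|g-1\|$ are both at most $r\le\frac12$, then* $|P(f)-P(g)|\le Kr\|h\|$.

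*Proof.* Since $\int mh=\frac12\int(f^2-g^2)=0$, we have
$$|\bar h|=\Big|\int(1-m)h\Big|\le\|1-m\|_2\,\|h\|_2. \tag{3}$$

(a) We have $\|1-f\|_2^2=2-2\bar f\le2$, so $\|1-m\|_2\le\frac12\left(\sqrt2+\frac12\right)<0.96$. By (1) and (3),
$$\|h\|_2\le|\bar h|+\|h-\bar h\|_2\le0.96\,\|h\|_2+KE(h)^{1/2}.$$
Absorbing the first term on the right proves (a).

(b) The segment from $g$ to $f$ avoids $0$, because $\bar g\ge\frac12$, $\bar f\ge0$ and $f\neq0$. Each of its points $w$ satisfies $\|w\|_q\le K+\|h\|_q$. Taylor's formula at $m$ and (2) give
$$P(f)+P(g)-2P(m)\le K(1+\|h\|_q)^{p-2}\|h\|_q^2\le K\bigl(\|h\|_q^2+P(h)\bigr).$$
This is at most $K\|h\|^2$ by (1), since $\|h\|_2\le2$.

(c) By the mean value theorem, $P(f)-P(g)=P'(w)h$ for some $w$ on the segment, and $\|w-1\|\le r$. Applying (2) between $1$ and $w$ gives $|P'(w)h-p\bar h|\le Kr\|h\|$. Finally, $|\bar h|\le r\|h\|$ by (3). ∎

Taking $g=1$ in (a) gives
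$$\|f-1\|^2\le KE(f)\qquad(f\in S). \tag{4}$$

## 3. Proof of the theorem

### Step 1. From the quotient to a difference

For $f\in H\setminus\{0\}$,
$$W(f)^s=\frac{P(f)}{\|f\|_2^{p-2}E(f)} .$$
By (1) this is at most $K(1+\lambda^{-1})$, so $C<\infty$. Put
$$\mu=C^{-s},\qquad G=E-\mu P .$$
Then $\mu P(f)\le\|f\|_2^{p-2}E(f)$ for all $f\in H$. As $p>2$, it follows that
$$G(f)\ge0\qquad\text{for all } f\in H\text{ with }\|f\|_2\le1. \tag{5}$$
Taking $f=\varphi$ and using $\|\varphi\|_q\ge\|\varphi\|_2=1$, we get $\mu\le\lambda$.

For $f\in S\cap H$, the definition of $\delta$ reads $\mu P(f)=(1-\delta(f))^sE(f)$. Hence
$$G(f)=\bigl(1-(1-\delta(f))^s\bigr)E(f)\le\max(1,s)\,E(f)\,\delta(f). \tag{6}$$
If $\delta(f)\le\frac12$, the same identity and (1) give
$$E(f)\le2^s\mu P(f)\le K\lambda\bigl(1+E(f)\bigr).$$
For small $\lambda_0$ we absorb the last term and apply (4), obtaining
$$E(f)\le K\lambda,\qquad \|f-1\|\le K\lambda^{1/2}\le\tfrac12\qquad\bigl(f\in S\cap H,\ \delta(f)\le\tfrac12\bigr). \tag{7}$$

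### Step 2. The parallelogram inequality

Let $f,g\in S\cap H$ with $\|g-1\|\le\frac12$. The midpoint $m=\frac12(f+g)$ lies in $H$ and has $\|m\|_2\le1$, so $G(m)\ge0$ by (5). The parallelogram law for $E$, parts (a) and (b) of the Lemma, and $\mu\le\lambda$ give
$$\begin{aligned}
G(f)+G(g)&\ge G(f)+G(g)-2G(m)\\
&=\tfrac12E(f-g)-\mu\bigl(P(f)+P(g)-2P(m)\bigr)\\
&\ge(K^{-1}-K\lambda)\,\|f-g\|^2 .
\end{aligned}$$
Thus, for small $\lambda_0$,
$$\boxed{\ \|f-g\|^2\le K\bigl(G(f)+G(g)\bigr).\ } \tag{8}$$

### Step 3. Existence, uniqueness and stability

Since $W(|f|)=W(f)$, we can choose nonnegative $f_k\in S\cap H$ with $\frac12\ge\delta(f_k)\to0$. By (6) and (7), $G(f_k)\to0$ and $\|f_k-1\|\le\frac12$. So (8) shows that $(f_k)$ is Cauchy in $H$.

Its limit $u\in S\cap H$ is nonnegative, and it is a maximizer because $W$ is continuous on $H\setminus\{0\}$. In particular $G(u)=0$, and (7) applies to $u$. Taking $g=u$ in (8) and using (6), we get
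$$\|f-u\|^2\le KG(f)\le KE(f)\,\delta(f)\qquad(f\in S\cap H). \tag{9}$$
Together with (7), this proves (ii). The case $\delta(f)=0$ gives the uniqueness in (i).

### Step 4. Asymptotics

By (7) and (4), both $\|u-1\|$ and $\|\varphi-1\|$ are at most $K\lambda^{1/2}\le\frac12$. We have $E(u)=\mu P(u)$ and $E(\varphi)=\lambda$. Hence, by part (c) of the Lemma,
$$G(\varphi)+\bigl(E(u)-\lambda\bigr)=\mu\bigl(P(u)-P(\varphi)\bigr)\le K\lambda^{3/2}\|u-\varphi\| . \tag{10}$$
Both terms on the left are nonnegative, and $\|u-\varphi\|^2\le KG(\varphi)$ by (9). Therefore
$$\|u-\varphi\|\le K\lambda^{3/2}.$$
Substituting this back into (10) gives
$$0\le E(u)-\lambda\le K\lambda^3,\qquad 0\le G(\varphi)\le K\lambda^3 .$$
The last bound yields
$$\Big(\frac{W(\varphi)}{C}\Big)^{s}=\frac{\mu P(\varphi)}{\lambda}=1-\frac{G(\varphi)}\lambda=1+O(\lambda^2),$$
so $C/W(\varphi)=1+O(\lambda^2)$.

Part (c) with $f=\varphi$ and $g=1$ gives $P(\varphi)=1+O(\lambda)$. Since $W(\varphi)=(P(\varphi)/\lambda)^{\beta/2}$, we conclude that
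$$C=\lambda^{-\beta/2}\bigl(1+O(\lambda)\bigr). \tag{11}$$
This proves (iii) and completes (i).

### Step 5. Capacity

A function $v$ is admissible for the capacity exactly when $1-v=f/\bar f$ for some $f\in S\cap H$ with $\bar f>0$. Thus $\operatorname{cap}$ is the infimum of $E(f)/\bar f^{\,2}$ over such $f$. Since $\bar f\le1$, we have $\operatorname{cap}\ge\lambda$, with no smallness assumption.

For the reverse bound take $f=\varphi$. By (4), $2-2\bar\varphi=\|\varphi-1\|_2^2\le K\lambda$. Hence, for $\lambda<\lambda_0$,
$$\lambda\le\operatorname{cap}\le\lambda/\bar\varphi^{\,2}\le\lambda(1+K\lambda).$$
So $\lambda\to0$ if and only if $\operatorname{cap}\to0$, and $\lambda=\operatorname{cap}\cdot(1+O(\operatorname{cap}))$. Substituting this into (11) proves (iv). ∎
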